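# The sharp regularity threshold for a fractional wave maps equation with random data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Krieger proved global existence for $\Box u=\partial^\nu|\nabla|^{-\alpha}u\,\partial_\nu|\nabla|^{-\alpha}u$ on $\mathbb R^{1+3}$, for small randomized data of regularity $s>\frac32-\frac52\alpha$ and $0<\alpha<\frac14$. We prove global existence and scattering for $s>\frac12-\alpha$ and all $0<\alpha<1$, using only Wiener randomization. For $s<\frac12-\alpha$ we prove almost sure norm inflation for suitable data. The main tool is a general criterion for convergence of the whole Picard series with random data.

## 1. Introduction

Write $D=|\nabla|$, $\partial=\nabla_{t,x}$, $\Box=-\partial_t^2+\Delta$, $u[t]=(u(t),\partial_tu(t))$ and $\mathfrak q(a,b)=-\partial_ta\,\partial_tb+\nabla a\cdot\nabla b$. For $0<\alpha<1$ consider
$$\Box u=\mathfrak q(D^{-\alpha}u,D^{-\alpha}u)\qquad\text{on }\mathbb R^{1+3}.\tag{1}$$
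The scaling-critical Sobolev exponent is $s_\alpha=\frac32-2\alpha$.

### Previous results

Burq and Krieger [BK] constructed global solutions of (1) for small random $H^s$ data when
$$0<\alpha<\tfrac14,\qquad s>s_\alpha-\tfrac\alpha2 .$$
They randomize three times: in the angular variable, in the radial variable, and on unit frequency cubes. For data of size $\varepsilon$, their exceptional set has probability $O(e^{-c/\sqrt\varepsilon})$. To my knowledge this is the best known result for (1).

For related equations, Chanillo, Czubak, Mendelson, Nahmod and Staffilani [CCMNS] bounded the individual Picard iterates of derivative wave equations. Bringmann [Br] proved almost sure local well-posedness for $\Box u=|\nabla u|^2$ below the deterministic threshold. Krieger, Lührmann and Staffilani [KLS] treated the Maxwell–Klein–Gordon system slightly below scaling.

### New results

Fix a low-frequency exponent $\sigma\in(\frac12-\alpha,s_\alpha)$. Let $m_s(r)=r^s$ for $r\ge1$ and $m_s(r)=r^\sigma$ for $r\le1$. For $\mathbf f=(f_0,f_1)$ put
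$$\|\mathbf f\|_{\mathcal H^s}=\|m_s(D)f_0\|_2+\|m_s(D)D^{-1}f_1\|_2 .$$
If $\frac12-\alpha<s<s_\alpha$, the choice $\sigma=s$ gives $\dot H^s\times\dot H^{s-1}$. If $\alpha<\frac14$, the choice $\sigma=1$ gives a space containing $H^s\times H^{s-1}$.

Let $\psi$ be bounded and compactly supported, with $\sum_{k\in\mathbb Z^3}\psi(\xi-k)=1$. The Wiener randomization [ZF, LM, BOP1] of $\mathbf f$ is
$$\mathbf f^\omega=\sum_{k\in\mathbb Z^3}\big(g_{k,0}\,\psi(-i\nabla-k)f_0,\ g_{k,1}\,\psi(-i\nabla-k)f_1\big).$$
We assume that $\mathbb Eg_{k,\iota}=0$ and $\|g_{k,\iota}\|_{L^p(\Omega)}\le C\sqrt p$ for $p\ge2$. We also assume that the *clusters* $(g_{k,0},g_{k,1},g_{-k,0},g_{-k,1})$ are independent for distinct pairs $\{k,-k\}$. Dependence within a cluster is allowed, so real-valued randomizations are included.

Set $[k]=3+|k|_\infty$. For an integer $R\geq 3$, let $\mathbf f_R^\omega$ be the partial sum over $[k]\le R$.

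**Theorem 1.** Let $0<\alpha<1$, $s>\frac12-\alpha$ and $0\le\gamma<\alpha$. There are $c,\varepsilon_0>0$ such that, if $\|\mathbf f\|_{\mathcal H^s}\le\varepsilon\le\varepsilon_0$, the following hold with probability at least $1-e^{-c/\varepsilon^2}$.

1. For every $R$, equation (1) has a global smooth solution $u_R$ with data $\mathbf f^\omega_R$. As $R\to\infty$, $u_R[\cdot]$ converges in $C_b(\mathbb R;\mathcal H^s)$ to $u[\cdot]$, where $u$ solves (1) with data $\mathbf f^\omega$. The nonlinearity is the distributional limit obtained by mollifying $u$ in space. The solution is unique in the class $\mathcal B$ of Section 5.
2. If $z$ is the free wave with data $\mathbf f^\omega$, then $(u-z)[\cdot]\in C_b(\mathbb R;\mathcal H^{s+\gamma})$. Moreover, $u-z$ scatters in $\mathcal H^{s+\gamma}$ as $t\to\pm\infty$.
3. The same holds simultaneously for all data $\lambda\mathbf f^\omega$ with $\lambda\in\mathbb C$, $|\lambda|<2$, and the solution is holomorphic in $\lambda$. In particular, $u$ is the sum of its Picard series.

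**Theorem 2.** Let $0<\alpha<1$ and $s<\frac12-\alpha$. Suppose that $\psi\ge0$, that $\psi=1$ near $0$, and that the $g_{k,0}$ are standard Gaussians or have modulus one. There are a real-valued $\mathbf f\in\mathcal H^s$ and sequences $R_n\to\infty$, $t_n\to0$ with the following property. Almost surely, for every $\varepsilon>0$, the smooth solution $u_n$ with data $\varepsilon\mathbf f^\omega_{R_n}$ exists on $[0,t_n]$ for large $n$, and
$$\|u_n[t_n]\|_{\mathcal H^s}\to\infty .$$

The gain below scaling thus improves from $\alpha/2$ to $1-\alpha$, which is optimal for Wiener randomization. The endpoint $s=\frac12-\alpha$ is not treated.

The last randomization in [BK] is a Wiener randomization, so Theorem 1 applies to their data after conditioning on the first two. Part 2 gives their conclusion $u-z\in L^\infty_t\dot H^{s_\alpha}$ in the larger range $s>s_\alpha-\alpha$.

### Method

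Instead of placing a remainder at the critical regularity, we sum the Picard series by induction on frequency scales. At each stage we control all Taylor coefficients of the solution in the directions of the unit cubes not yet randomized. A bounded number of orders in the next random block are estimated probabilistically, and the remaining orders deterministically.

The use of independence between scales goes back to [Br]; see also [DNY, KLS]. Finite higher-order expansions were used in [BOP2, CFU]. Our shrinking weights are modeled on KAM iterations.

Section 2 contains this argument in abstract form. Sections 3 and 4 verify its hypotheses for (1).

Throughout, $\operatorname{spec}a$ is the spatial Fourier support of $a$.

## 2. A convergence criterion for random Picard series

A seminorm has *type 2* with constant $T$ if
$$\mathbb E\Big\|\sum_m\pm x_m\Big\|^2\le T^2\sum_m\|x_m\|^2$$
for independent uniform signs. The norms $L^r_tL^q_x$ with $2\le r,q<\infty$ have type 2. Composition with a linear map, multiplication by a constant, and taking $\ell^2$ sums do not increase $T$.

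In this section $k$ stands for a pair $(k,\iota)$.

**Theorem 3.** Let $(X_c,\|\cdot\|_X)$ be a complex normed space of functions of $(t,x)$ with bounded spectrum. Let $B:X_c\times X_c\to X_c$ be symmetric and bilinear, with $\operatorname{spec}B(a,b)\subset\operatorname{spec}a+\operatorname{spec}b$. Suppose that a type 2 seminorm $\|\cdot\|_Z$ satisfies
$$\|B(a,b)\|_X\le\|a\|_Z\|b\|_X,\tag{2}$$
$$\|a\|_Z\le C_0r^3\|a\|_X\quad\text{if $\operatorname{spec}a$ lies in some ball of radius } r\ge1.\tag{3}$$
Let $z_k\in X_c$ have spectrum within distance $C_0$ of $k$, and suppose that $\sum_k[k]^{4\delta}\|z_k\|_X^2\le\varepsilon^2$ for some $0<\delta\le1$. Define
$$z_{\le R}=\sum_{[k]\le R}g_kz_k,\qquad A_1(z)=z,\qquad A_n(z)=\sum_{l=1}^{n-1}B(A_l(z),A_{n-l}(z)).$$
If $\varepsilon\le\varepsilon_0$, then with probability at least $1-e^{-\kappa/\varepsilon^2}$,
$$\sum_{n\ge1}2^n\|A_n(z_{\le R})\|_Z\le\beta:=2^{-5}\qquad\text{for all }R.\tag{4}$$
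Here $\varepsilon_0,\kappa>0$ depend only on $C_0$, $\delta$, the type constant and the subgaussian constant.

We need a standard chaos bound.

**Lemma 4.** If $\|x_{k_1,\dots,k_d}\|_Z\le a_{k_1}\cdots a_{k_d}$, then for finite sums and $p\ge2$,
$$\Big\|\sum g_{k_1}\cdots g_{k_d}\,x_{k_1,\dots,k_d}\Big\|_{L^p(\Omega;Z)}\le C_d\big(\sqrt p\,\|a\|_{\ell^2}\big)^d .$$

*Proof.* For independent, centered, uniformly subgaussian variables $h_m$,
$$\Big\|\sum h_mx_m\Big\|_{L^p(\Omega;Z)}\lesssim\sqrt p\,\Big(\sum\|x_m\|_Z^2\Big)^{1/2}.\tag{5}$$
This follows from symmetrization, comparison with Gaussians, equivalence of Gaussian moments [LT, Lemma 4.6 and Corollary 3.2], and type 2.

After splitting into at most $4^d$ sums, we may index the variables by clusters $m$, with $a_m$ the largest $a_k$ in the cluster. Split further according to the partition of $\{1,\dots,d\}$ that records which indices coincide. Each block $P$ carries a product $h^P_m$ of $|P|$ variables from one cluster, and $\|h_m^P\|_{L^p}\lesssim_d p^{|P|/2}$.

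Write each $h_m^P$ as its mean plus its centered part. The mean vanishes if $|P|=1$. Summing out a block in which the mean was chosen therefore costs $\sum_m a_m^{|P|}\le\|a\|_2^{|P|}$.

What remains is a sum over distinct indices $m_1,\dots,m_t$. Color the clusters independently and uniformly with $t$ colors. The sum is $t^t$ times the average of its restriction to indices for which $m_l$ has color $l$ for every $l$. For a fixed coloring the $t$ families are independent, so we estimate them one at a time by conditioning and Minkowski's inequality. Use (5) when $|P|=1$ and the triangle inequality when $|P|\ge2$. Each block costs $C_d(\sqrt p\|a\|_2)^{|P|}$. ∎

*Proof of Theorem 3.*

**Words.** Put $L_j=2^{2^j}$ for $j\ge0$ and $c_k=\|z_k\|_X$. We use two kinds of letters $i$, each with a size $[i]\ge3$ and a vector $y_i\in X_c$.

- An *elementary* letter is an index $k$. Its vector is $y_k=z_k/c_k$, or $0$ if $c_k=0$.
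- A *composite* letter is an integer $R\ge3$, with $[R]=R$. Define $j(R)$ by $L_{j(R)-1}<R\le L_{j(R)}$, and put $y_R=\sum_{L_{j(R)-1}<[k]\le R}g_kz_k$.

The alphabet $\mathcal A_j$ consists of the composite letters $R\le L_j$ and the elementary letters with $[k]>L_j$. Its vectors are measurable with respect to the $\sigma$-algebra $\mathcal F_j$ generated by the $g_k$ with $[k]\le L_j$.

For $X_c$-valued functions $F,G$ on nonempty words, set
$$B(F,G)(\mathbf i)=\sum_{\mathbf i=\mathbf i'\mathbf i''}B(F(\mathbf i'),G(\mathbf i'')).$$
Let $Y$ equal $y_i$ on the one-letter word $i$ and vanish on longer words. Define $U$ recursively by $U=Y+B(U,U)$. Then $U(i_1\cdots i_n)$ is a fixed multilinear function of $y_{i_1},\dots,y_{i_n}$, whose diagonal is $A_n$.

Extend any weight $w$ on letters multiplicatively to words. For $E=X$ or $Z$, and the alphabet under consideration, put
$$\|F\|_{E,w}=\sum_{n\ge1}n^3\sup_{|\mathbf i|=n}w(\mathbf i)\|F(\mathbf i)\|_E .$$
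By (2) and symmetry,
$$\|B(F,G)\|_{X,w},\ \|B(G,F)\|_{X,w}\le8\|F\|_{Z,w}\|G\|_{X,w}.\tag{6}$$

For a word of length $n$ over $\mathcal A_j$, the spectrum of $U(\mathbf i)$ lies in a ball of radius $CnL_j$. Hence (3) gives
$$\|U(\mathbf i)\|_Z\le Cn^3L_j^3\|U(\mathbf i)\|_X.\tag{7}$$
Suppose $F$ is $U$ times the indicator of a set of words over $\mathcal A_j$. Apply (7) to the shorter factor in each product, and use $(n'+n'')\min(n',n'')\le2n'n''$. This gives
$$\|B(F,F)\|_{X,w}\le C_1L_j^3\|F\|_{X,w}^2.\tag{8}$$

The value $B(F,G)(\mathbf i)$ involves only shorter words. We can therefore apply (6) and (8) to truncations and argue by induction on length, without assuming in advance that the norms are finite.

**The induction hypothesis.** For a small constant $\rho>0$, put
$$w_\tau(k)=\rho[k]^{\tau-\delta},\qquad w_\tau(R)=2^{j(R)+1}R^\tau,\qquad\tau_j=\delta2^{-j}.$$
Let $\Omega_j\in\mathcal F_j$ be the event that, over the alphabet $\mathcal A_j$,
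$$\|U\|_{Z,w_{\tau_j}}\le\beta(1-2^{-j-1}),\qquad \|y_R\|_X\le L_j^2\quad(R\le L_j).$$

For $j=0$ all letters are elementary and $w_{\tau_0}\equiv\rho$. If $\rho$ is small, (8) and induction on length give $\|U\|_{X,2\rho}\le4\rho$. By (7), $\|U\|_{Z,\rho}\le C\rho\sup_n n^32^{-n}$. Fix $\rho$ so that this is at most $\beta/2$. Then $\Omega_0$ holds surely.

Let $j\ge1$, $L=L_j$, $\tau=\tau_j$ and $p=\kappa2^j\varepsilon^{-2}$. We claim that
$$\mathbb P(\Omega_{j-1}\setminus\Omega_j)\le2e^{-p}.\tag{9}$$
We choose a large integer $K$, then $\kappa$, then $\varepsilon_0$, all independently of $j$.

Call the composite letters in $(L_{j-1},L_j]$ *new*, and let $d(\mathbf i)$ count the new letters of a word over $\mathcal A_j$. Set
$$w^\flat=w_{3\tau/2},\qquad w^\sharp(\mathbf i)=L^{\delta d(\mathbf i)/4}w^\flat(\mathbf i),\qquad W=1_{d\le K}U,\qquad V=1_{d>K}U .$$

**Words with at most $K$ new letters.** Let $1\le d=d(\mathbf i)\le K$. Expanding the new letters gives $U(\mathbf i)=\sum g_{k_1}\cdots g_{k_d}x_{\mathbf k}$, with $L_{j-1}<[k_l]\le L_j$. Each $x_{\mathbf k}$ is either zero or $c_{k_1}\cdots c_{k_d}$ times the value of $U$ on a word over $\mathcal A_{j-1}$. In particular, it is $\mathcal F_{j-1}$-measurable.

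We have $\tau_{j-1}=2\tau$ and $L^{2\tau}\le4$. So on $\Omega_{j-1}$,
$$w_{2\tau}(\mathbf i)\|x_{\mathbf k}\|_Z\le\prod_{l=1}^d a_{k_l},\qquad a_k=2^{j+3}\rho^{-1}[k]^\delta c_k .$$
Since $L_{j-1}=L^{1/2}$, the $\ell^2$ norm of $a$ over this block is $O(2^j\varepsilon L^{-\delta/2})$. Apply Lemma 4 conditionally on $\mathcal F_{j-1}$. It gives
$$\big\|1_{\Omega_{j-1}}w^\sharp(\mathbf i)U(\mathbf i)\big\|_{L^p(\Omega;Z)}\le\zeta^d\prod_{l=1}^{|\mathbf i|}[i_l]^{-\tau/2},\qquad\zeta=C_K\sqrt\kappa\,2^{3j/2}L^{-\delta/4}.$$
For small $\kappa$ we have $\zeta\le1$ for all $j$.

The number $p\tau=\kappa\delta\varepsilon^{-2}$ is large when $\varepsilon_0$ is small. We may therefore assume that $\sum_i[i]^{-p\tau/4}\le1$, where the sum is over all letters. Bounding the supremum over words by an $\ell^p$ sum, we obtain
$$\Big\|1_{\Omega_{j-1}}\|1_{1\le d\le K}U\|_{Z,w^\sharp}\Big\|_{L^p(\Omega)}\le\zeta\sum_nn^33^{-n\tau/4}\le C\zeta2^{4j}\le e^{-1}\beta2^{-j-2}.$$
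The last inequality holds for all $j$ once $\kappa$ is small, because $L_j$ grows doubly exponentially.

Also, $\max_{R\text{ new}}\|y_R\|_X\le\sum_{[k]\le L}|g_k|c_k$. The right side has $L^p$ norm at most $C\sqrt p\,\varepsilon L^{3/2}\le e^{-1}L^2$.

Words with $d=0$ are controlled by the definition of $\Omega_{j-1}$. By Markov's inequality, after removing from $\Omega_{j-1}$ a set of probability at most $2e^{-p}$, we have
$$\|W\|_{Z,w^\sharp}\le\beta(1-2^{-j})+\beta2^{-j-2},\qquad\|y_R\|_X\le L^2\quad(R\le L).\tag{10}$$

**Words with more than $K$ new letters.** Assume (10). Then $\|Y\|_{X,w^\sharp}\le L^5$. Since $W=Y+1_{d\le K}B(W,W)$, estimate (6) and induction on length give $\|W\|_{X,w^\sharp}\le2L^5$. Therefore $\mathcal E=1_{d>K}B(W,W)$ satisfies
$$\|\mathcal E\|_{X,w^\flat}\le L^{-K\delta/4}\|\mathcal E\|_{X,w^\sharp}\le h:=L^{5-K\delta/4}.$$
We have
$$V=\mathcal E+B(W,V)+B(V,W)+B(V,V).$$
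Let $v_n$ be the $(X,w^\flat)$ norm of $V$ restricted to words of length at most $n$. By (6) and (8),
$$v_0=0,\qquad v_{n+1}\le h+\tfrac12v_n+C_1L^3v_n^2 .$$
For large $K$ we have $16C_1L^3h\le1$ for all $L\ge4$, and so $v_n\le4h$ for all $n$. By (7), after increasing $K$ if necessary,
$$\|V\|_{Z,w_\tau}\le CL^3h\sup_nn^33^{-n\tau/2}\le C2^{3j}L^{8-K\delta/4}\le\beta2^{-j-2}.$$
The constants $C$ here do not depend on $K$. Together with (10), this shows that $\Omega_j$ holds, which proves (9).

**Conclusion.** By (9), the event $\bigcap_j\Omega_j$ has probability at least $1-e^{-\kappa/\varepsilon^2}$ for small $\varepsilon$. For $j=j(R)$ we have
$$z_{\le R}=y_{L_1}+\dots+y_{L_{j-1}}+y_R,$$
and the reciprocals of the weights of these letters sum to at most $\frac12$. Expanding $A_n(z_{\le R})$ multilinearly gives (4). ∎

## 3. Function spaces

For $N\in2^{\mathbb Z}$, let $P_N$ be the sharp projection onto $N\le|\xi|<2N$. We say that $u$ has *frequency $N$* if $u=P_Nu$. Norms $\|\cdot\|_p$ of functions of $(t,x)$ are over $\mathbb R^{1+3}$.

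### Variation spaces

We use the spaces of [KT, HHK]. Let $V_\pm$ consist of the right-continuous functions $v:\mathbb R\to L^2$ whose profile $\tilde v(t)=e^{\mp itD}v(t)$ satisfies
$$\|v\|_{V_\pm}^2=\sup_t\|\tilde v(t)\|_2^2+\sup_{t_0<\dots<t_n}\sum_l\|\tilde v(t_l)-\tilde v(t_{l-1})\|_2^2<\infty .$$
Such profiles have limits at $\pm\infty$. We use the elementary inequalities
$$\|\tilde v(\cdot+h)-\tilde v\|_2^2\le|h|\,\|v\|_{V_\pm}^2,\qquad\|v\|_{V_\pm}^2\lesssim\|\tilde v\|_2\|\partial_t\tilde v\|_2 .\tag{11}$$

A *step wave* is a finite sum $y=\sum_I1_I(t)e^{\pm itD}f_I$ over disjoint intervals. Put $|y|_r=(\sum_I\|f_I\|_2^r)^{1/r}$. Every $v$ in the unit ball of $V_\pm$ is a uniformly convergent sum of step waves with spectrum in $\operatorname{spec}v$:
$$v=\sum_{n\ge0}y_n,\qquad|y_n|_r\lesssim2^{-n(1-2/r)}\quad(r\ge2).\tag{12}$$
To see this, stop each time the profile has moved by $2^{-n}$. This gives an approximation with $O(4^n)$ steps and error $O(2^{-n})$. Take differences of successive approximations.

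### Modulation

The *modulation* of $(\tau,\xi)$ is $\big||\tau|-|\xi|\big|$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Let $Q^\pm_{\le d}$ have symbol $\chi((\tau\mp|\xi|)/d)$. On functions of frequency $N$, for $d\in2^{\mathbb Z}$, define
$$Q_{\le d}=\begin{cases}Q^+_{\le d}+Q^-_{\le d},&d\le N/8,\\ \text{the multiplier }\chi(\tau/16d),&d\ge N/4.\end{cases}$$
Its symbol is $1$ at modulations $\le d$ and $0$ at modulations $\ge32d$. Put $Q_{>d}=1-Q_{\le d}$ and $Q_d=Q_{\le d}-Q_{\le d/2}$.

Write $u^\pm=Q^\pm_{\le N/8}u$ and $u^f=u-u^+-u^-$. Let $X_N$ be the Banach space of functions $u\in C^1(\mathbb R;L^2)$ of frequency $N$ such that $\|\partial u^f(t)\|_2\to0$ as $|t|\to\infty$ and
$$\|u\|_{X_N}=\sum_\pm\|u^\pm\|_{V_\pm}+N^{-1/2}\|\partial u^f\|_2+N^{-1}\|\partial u\|_{L^\infty_tL^2_x}<\infty .$$
All the operators $Q$ are integrals of the isometries $u\mapsto e^{ih'D}u(\cdot-h)$ against measures of bounded mass. They are therefore uniformly bounded on $X_N$, $V_\pm$ and $L^r_tL^2_x$.

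Let $u$ have frequency $N$ and norm at most $1$ in one of $X_N,V_+,V_-$. Then
$$\|Q_{>d}u\|_2\lesssim d^{-1/2},\qquad \|u^\pm\|_{V_\pm}\lesssim1,\qquad\|u\|_{L^p_tL^q_x}\lesssim_p N^{2/p},\tag{13}$$
where $\frac1p+\frac1q=\frac12$ and $2<p<\infty$. The first two bounds follow from (11). For $u\in V_\mp$, note that $\|u^\pm\|_2\lesssim N^{-1/2}$ and that $u^\pm$ has time frequency $O(N)$. The third follows from (12) and the Strichartz estimate $\|e^{\pm itD}P_Nf\|_{L^p_tL^q_x}\lesssim N^{2/p}\|f\|_2$, with Bernstein's inequality for $u^f$.

In particular, $\|Q^\pm_{\le d}u\|_{V_\pm}\lesssim1$ for $d\le N/16$. In the case of $X_N$ we also have
$$\|\partial Q_{>d}u\|_2\lesssim N^{1/2}\qquad(d\ge N/4).\tag{14}$$

### The linear estimate

Let $\Box^{-1}$ be the solution operator with zero data at $t=0$. For $F\in C_b(\mathbb R;L^2)$ of frequency $N$,
$$\|\Box^{-1}F\|_{X_N}\lesssim N^{-1}\sup_\phi\Big|\int F\phi\Big|,\tag{15}$$
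where $\phi\in L^2_{t,x}$ has frequency $N$ and lies in the unit ball of $V_+$ or $V_-$.

Indeed, let $u=\Box^{-1}F$. Then $y_\pm=(\partial_t\pm iD)u$ equals $-\int_0^te^{\pm i(t-t')D}F(t')\,dt'$. Testing against step waves bounds $\|y_\pm\|_{V_\pm}$ by the supremum in (15). Now use (13) together with
$$u=(2iD)^{-1}(y_+-y_-),\qquad\partial_tu=\tfrac12(y_++y_-).$$
Finally, $y_\pm^f(t)\to0$, because the profile of $y_\pm$ has limits and $(y_\pm)^\mp\in H^1_tL^2_x$.

### The solution space

Let $X^s$ be the space of sums $u=\sum_NP_Nu$ with
$$\|u\|_{X^s}^2=\sum_Nm_s(N)^2\|P_Nu\|_{X_N}^2<\infty .$$
Free waves with data in $\mathcal H^s$ belong to $X^s$, and $u\mapsto u[\cdot]$ is bounded from $X^s$ to $C_b(\mathbb R;\mathcal H^s)$.

Every element of $X^s$ scatters in $\mathcal H^s$. At a single frequency, $u^f[t]\to0$. The profile of $u^\pm$ has limits and bounded time frequency, so its derivative tends to zero. Dominated convergence handles the sum over $N$.

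Let $X_c$ be the dense subspace of functions with bounded spectrum. For $a\in X_c$, Bernstein's inequality and $\sigma<s_\alpha$ give $\partial D^{-\alpha}a\in C_b(\mathbb R;L^3\cap L^\infty)$. Hence we can define
$$B(a,b)=\Box^{-1}\mathfrak q(D^{-\alpha}a,D^{-\alpha}b),\qquad a,b\in X_c .$$

## 4. The bilinear estimate

**Proposition 5.** Let $s>\frac12-\alpha$ and $0\le\gamma<\alpha$. There is a type 2 seminorm $\|\cdot\|_Z$ on $X_c$ such that
$$\|B(a,b)\|_{X^{s+\gamma}}\le\|a\|_Z\|b\|_{X^s},$$
and (3) holds with $X=X^s$.

The null-form identity and the modulation analysis below are classical [KM, T]. The additional task is to measure one factor only in type 2 seminorms, at almost no cost when its spectrum lies in a unit cube.

### 4.1. Notation and two lemmas

Fix dyadic numbers $N_0,N_1,N_2$ whose two largest members are comparable. Put
$$N=\max N_i,\quad M=\min N_i,\quad\ell=\min(1,M),\quad\Lambda=2\max(N,M^{-1}),\quad\mathsf A=\ell(N_0N_1N_2)^{1/2}.$$
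Note that $N\ell^{3/2}\lesssim\mathsf A$.

Fix a small $\eta>0$. Implicit constants may depend on $\eta$, but the constants $C$ in exponents of $\Lambda$ do not.

Call $a\in X_{N_1}$ *localized* if its spectrum lies in a unit cube. For a nonnegative functional $\Phi$ on $X_{N_1}$, write $\Phi(a)\preceq A$ if there is a seminorm $|\cdot|$, with type 2 constant $O_\eta(1)$, such that
$$\Phi(a)\le|a|\quad\text{for all }a,\qquad|a|\lesssim\Lambda^{C\eta}A\|a\|_{X_{N_1}}\quad\text{for localized }a.$$
When an expression involves other functions ranging over specified balls, $\Phi$ means the supremum over those functions.

Uniform bounds $\Phi_n\preceq A_n$ imply $\sum\Phi_n\preceq\sum A_n$. Indeed, use the seminorm
$$|a|^2=\Big(\sum_nA_n\Big)\sum_nA_n^{-1}|a|_n^2.\tag{16}$$

**Lemma 6.** Let $T$ be a space-time Fourier multiplier. Let $g,h$ have frequencies $N_2,N_0$ and range over the unit balls of $L^{r_1}_tL^2_x$ and $L^{r_2}_tL^2_x$. Then $|\int(Ta)gh|\preceq A\ell^{3/2}$ in each of the following cases:

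1. $\|Ta\|_2\lesssim A\|a\|_{X_{N_1}}$ and $\frac1{r_1}+\frac1{r_2}=\frac12$.
2. $\|Ta\|_{X_{N_1}}\lesssim A\|a\|_{X_{N_1}}$, the symbol of $T$ is supported in $|\tau|\lesssim N$, and $\frac1{r_1}+\frac1{r_2}=1$.

*Proof.* Let $p=1/\eta$ and $\frac1q=\frac12-\eta$.

Suppose $\ell=\min(1,N_1)$. In the two cases use $\|Ta\|_{L^2_tL^p_x}$ and $\|Ta\|_{L^p_tL^p_x}$, respectively. By Bernstein's inequality they control $L^2_tL^\infty_x$ and $L^\infty_{t,x}$ with a loss $\Lambda^{C\eta}$. For localized $a$ they are $\lesssim\Lambda^{C\eta}\ell^{3/2}A\|a\|_{X_{N_1}}$, by Bernstein's inequality and (13).

Otherwise $\ell=\min(N_0,N_2)$. Use $\|Ta\|_2$ and $\|Ta\|_{L^p_tL^q_x}$, respectively. The latter controls $L^\infty_tL^q_x$ with a loss $\Lambda^{C\eta}$. Apply Bernstein's inequality to whichever of $g,h$ has frequency $\ell$. ∎

A wave $e^{\pm itD}f$ has *directions* $\mathbf n=\pm\xi/|\xi|$, for $\xi\in\operatorname{spec}f$.

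**Lemma 7.** Suppose that the directions of two free waves are separated by $\gtrsim\theta$, and that one of the spectra has diameter $O(\ell)$. Then
$$\|e^{\pm_1itD}f\cdot e^{\pm_2itD}g\|_2\lesssim\theta^{-1/2}\ell\,\|f\|_2\|g\|_2 .$$

*Proof.* By Plancherel and Cauchy–Schwarz, it suffices to bound $\int\delta(\tau\mp_1|\xi_1|\mp_2|\xi-\xi_1|)\,d\xi_1$ over the supports by $O(\theta^{-1}\ell^2)$. The argument of $\delta$ has gradient of size $|\mathbf n_1-\mathbf n_2|\gtrsim\theta$. Its level surfaces are ellipsoids, sheets of two-sheeted hyperboloids, or planes. These have area $O(\ell^2)$ inside any ball of radius $O(\ell)$. ∎

### 4.2. The dyadic estimate

**Lemma 8.** With $b$ ranging over the unit ball of $X_{N_2}$,
$$\|P_{N_0}\Box^{-1}\mathfrak q(a,b)\|_{X_{N_0}}\preceq N_0^{-1}\mathsf A .$$

*Proof.* Test functions $\phi\in L^2_{t,x}$ have frequency $N_0$.

**Step 1: very large time frequencies.** Put $a'=Q_{\le4N}a$ and $a''=a-a'$, and define $b',b''$ likewise. Then
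$$\mathfrak q(a,b)-\mathfrak q(a',b')=\mathfrak q(a'',b)+\mathfrak q(a',b'').$$
Comparing time frequencies gives
$$\int\mathfrak q(a'',b)\phi=\int\mathfrak q(a'',Q_{>N}b)\,\phi+\int\mathfrak q(a'',Q_{\le N}b)\,Q_{>N}\phi .$$
Let $\|\phi\|_{V_\pm}\le1$. By (13), (14) and Lemma 6, the two terms are $\preceq N^{1/2}N^{1/2}\ell^{3/2}$ and $\preceq N^{1/2}N\,N^{-1/2}\ell^{3/2}$. The same splitting handles $\mathfrak q(a',b'')$, using case 2 of Lemma 6 for $\partial Q_{\le N}a'$. All these terms are $\preceq\mathsf A$, which suffices by (15).

It remains to treat $F=P_{N_0}\mathfrak q(a',b')$. Define
$$\|\phi\|_*=\|\phi\|_{V_\pm}+1_{N\ge64N_0}\,NN_0^{-1/2}\big\|1_{N\le|\tau|\le5N}\,\hat\phi\big\|_2 .$$
In Steps 2–5 we prove that
$$\Big|\int F\phi\Big|\preceq\mathsf A\qquad\text{for }\|\phi\|_*\le1.\tag{17}$$

**Step 2: the null structure.** Set $u_0=Q_{\le16N}\phi$, $u_1=a'$ and $u_2=b'$. Then $\int F\phi=\int Fu_0$. The identity $2\mathfrak q(a,b)=\Box(ab)-a\Box b-b\Box a$ reduces (17) to bounding $\sum_{d\lesssim N}|I_d|$, where
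$$I_d=\int G\,u_ju_k,\qquad G=Q_d\Box u_i,\qquad\{i,j,k\}=\{0,1,2\}.$$
When stating a norm bound for $u_1$, we normalize $\|a\|_{X_{N_1}}\le1$. By (13),
$$\|G\|_2\lesssim d^{1/2}(d+N_i)\lesssim d^{1/2}N.\tag{18}$$
Hölder's inequality in $L^2\times L^4\times L^4$ gives $|I_d|\preceq d^{1/2}N^2$. Thus the sum over $d\le\Lambda^{-5}$ is $\preceq N\ell^{3/2}$. Only $O(\log\Lambda)$ values of $d$ remain, so it suffices to prove $|I_d|\preceq\mathsf A$ for each of them.

With $c=2^{-8}$, write
$$u_ju_k=Q_{>cd}u_j\cdot u_k+Q_{\le cd}u_j\cdot Q_{>cd}u_k+Q_{\le cd}u_j\cdot Q_{\le cd}u_k .$$
By (13), (18) and Lemma 6, the first two terms contribute $\preceq N\ell^{3/2}$.

**Step 3: geometry of the last term.** The modulations $\mathfrak m_i,\mathfrak m_j,\mathfrak m_k$ of three interacting frequencies satisfy
$$\tfrac d2\le\mathfrak m_i\le\mathfrak m_j+\mathfrak m_k+4\min(N_j,N_k)\le\tfrac d4+4\min(N_j,N_k).$$
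Hence $cd\le\min(N_j,N_k)/16$. We may therefore fix signs and replace the two factors by
$$v_j=Q^{\pm_j}_{\le cd}u_j,\qquad v_k=Q^{\pm_k}_{\le cd}u_k .$$
These are bounded in $V_{\pm_j}$ and $V_{\pm_k}$.

For interacting frequencies, the point $(\tau^0,\xi^0)=(\pm_j|\xi_j|\pm_k|\xi_k|,\ \xi_j+\xi_k)$ has modulation in $[d/4,33d]$. Also,
$$\big|(\tau^0)^2-|\xi^0|^2\big|=|\xi_j||\xi_k|\,|\mathbf n_j-\mathbf n_k|^2 .$$
Consequently
$$|\mathbf n_j-\mathbf n_k|\sim\theta:=\Big(\frac{d(d+N_i)}{N_jN_k}\Big)^{1/2},\qquad\Lambda^{-C}\lesssim\theta\lesssim1 .$$

We claim that the part of $G$ that contributes satisfies
$$\|G\|_2\lesssim\big(N_id(d+N_i)\big)^{1/2}=\theta(N_0N_1N_2)^{1/2}=:H.\tag{19}$$
For $d\lesssim N_i$ this is (18). For $i\ne0$ and $d>8N_i$ it follows from (14).

There remains the case $i=0$, $d>8N_0$, $N\ge64N_0$. Opposite signs would give $|\tau^0|\le|\xi^0|<2N_0$, and hence modulation less than $d/4$. So the signs agree, and $v_1v_2$ has time frequencies in $N\le|\tau|\le5N$. Restrict $G$ to this region. The second term in $\|\phi\|_*$ gives $\|G\|_2\lesssim d^2N_0^{1/2}/N\lesssim dN_0^{1/2}$, which proves (19).

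Partition the sphere of directions into sets of diameter at most a small multiple of $\theta$ and area $\gtrsim\theta^2$. Intersect the corresponding sectors with a grid of cubes of side $N_i$. This partitions the annuli of frequencies $N_j$ and $N_k$ into $O(\Lambda^C)$ cells, denoted $\nu$ and $\nu'$ respectively.

Write $\nu\sim\nu'$ if the two cells interact. Each cell has $O(1)$ partners, and the directions in partner cells are separated by $\gtrsim\theta$. It suffices to prove
$$\sum_{\nu\sim\nu'}\Big|\int G\,P_\nu v_j\,P_{\nu'}v_k\Big|\preceq H\theta^{-1/2}\ell=\theta^{1/2}\mathsf A.\tag{20}$$

**Step 4: proof of (20) when $i\neq1$.** Take $j=1$. For a cell $\nu'$ and $\varrho\in L^4_{t,x}$, put
$$\|\varrho\|_{\nu'}=\sup\big\{\|\varrho\,e^{\pm_kitD}P_{\nu'}g\|_2:\ \|g\|_2\le1\big\}.$$
To obtain type 2, we take its Calderón product with $L^4$:
$$\|f\|_{W_{\nu'}}=\inf\big\{\|\varrho\|_{\nu'}^{1-\eta}\|h\|_4^\eta:\ |f|\le\varrho^{1-\eta}h^\eta,\ \ 0\le\varrho,h\in L^4\big\}.$$
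Rescaling $\varrho$ and $h$ shows that the product of norms may be replaced by $\max(\|\varrho\|_{\nu'},\|h\|_4)$. Hölder's inequality then shows that this is a seminorm.

It has type 2 with a constant depending only on $\eta$. To see this, let $|f_m|\le\varrho_m^{1-\eta}h_m^\eta$, and put $\varrho=(\sum\varrho_m^2)^{1/2}$ and $h=(\sum h_m^2)^{1/2}$. Then
$$\Big(\sum|f_m|^2\Big)^{1/2}\le\varrho^{1-\eta}h^\eta,\qquad\|\varrho\|_{\nu'}^2\le\sum\|\varrho_m\|_{\nu'}^2,\qquad\|h\|_4^2\le\sum\|h_m\|_4^2 .$$
Define the random function $\tilde h$ by $|\sum\pm f_m|=\varrho^{1-\eta}\tilde h^\eta$, with $\tilde h=0$ where $\varrho=0$. Khintchine's inequality gives $\mathbb E\tilde h^4\lesssim h^4$ pointwise. Thus
$$\mathbb E\Big\|\sum\pm f_m\Big\|_{W_{\nu'}}^2\lesssim\|\varrho\|_{\nu'}^2+\|h\|_4^2,$$
and taking infima proves type 2.

We use the type 2 seminorm
$$|a|=\Big(\sum_{\nu\sim\nu'}\|P_\nu v_1\|_{W_{\nu'}}^2\Big)^{1/2}.$$
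For a step wave $y$ of sign $\pm_k$, Hölder's inequality and the $L^4$ Strichartz estimate give
$$\|f\,P_{\nu'}y\|_2\lesssim\Lambda^{C\eta}\|f\|_{W_{\nu'}}|P_{\nu'}y|_2^{1-\eta}|y|_4^\eta .$$
By orthogonality and the bound on the number of cells,
$$\Big(\sum_{\nu'}|P_{\nu'}y|_2^{2-2\eta}\Big)^{1/2}\lesssim\Lambda^{C\eta}|y|_2^{1-\eta}.\tag{21}$$
Apply (12) to $v_k$, noting that $\sum_n|y_n|_2^{1-\eta}|y_n|_4^\eta\lesssim1$. By Cauchy–Schwarz, the left side of (20) is $\lesssim\Lambda^{C\eta}H|a|$.

Now let $y$ be a step wave of sign $\pm_1$ with spectrum in a unit cube. One of $\operatorname{spec}P_\nu y$ and $\nu'$ has diameter $O(\ell)$. Lemma 7 gives $\|P_\nu y\|_{\nu'}\lesssim\theta^{-1/2}\ell|P_\nu y|_2$. Taking $\varrho=h=|P_\nu y|$ yields
$$\|P_\nu y\|_{W_{\nu'}}\lesssim\Lambda^{C\eta}\theta^{-1/2}\ell\,|P_\nu y|_2^{1-\eta}|y|_4^\eta .$$
By (21) for the cells $\nu$, and (12) for $v_1$, we obtain $|a|\lesssim\Lambda^{C\eta}\theta^{-1/2}\ell\|a\|_{X_{N_1}}$ for localized $a$. This proves (20) in this case.

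**Step 5: proof of (20) when $i=1$.** Put $\lambda=\min(1,N_1)$. Choose a Schwartz function $\varphi\ge0$ with compact Fourier support and $\int\varphi^3=1$. For $y\in\mathbb R^3$ set $\varphi_y(x)=\varphi(\lambda x-y)$. Inserting $1=\int\varphi_y^3\,dy$ gives
$$\Big|\int Gfg\Big|\le\|\varphi_yG\|_{L^2_{t,y}L^\infty_x}\,J(f,g),\qquad J(f,g)=\big\|\,\|\varphi_yf\|_{L^2_x}\|\varphi_yg\|_{L^2_x}\big\|_{L^2_{t,y}}.$$

By Bernstein's inequality, the first factor is controlled by the type 2 seminorm $\Lambda^{C\eta}\|\varphi_yG\|_{L^2_{t,y}L^{1/\eta}_x}$. For localized $a$, the spectrum of $\varphi_yG$ has diameter $O(\lambda)$. Bernstein's inequality and (19) therefore give
$$\|\varphi_yG\|_{L^2_{t,y}L^\infty_x}\preceq\lambda^{3/2}H.\tag{22}$$

Let $S,S'$ range over a grid of frequency cubes of side $\lambda$. Almost orthogonality gives $\|\varphi_yf\|_{L^2_x}^2\lesssim\sum_S\|\varphi_yP_Sf\|_{L^2_x}^2$. Integrating in $y$, we get, for a fixed Schwartz function $\Psi\ge0$,
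$$J(f,g)^2\lesssim\sum_{S,S'}\int_{\mathbb R^3}\Psi(\lambda h)\,\|P_Sf(t,x)\,P_{S'}g(t,x+h)\|_{L^2_{t,x}}^2\,dh .$$
Let $f,g$ be step waves of signs $\pm_j,\pm_k$. Lemma 7 applies to each pair of steps and partner cells, since $\min(\lambda,N_0,N_2)=\ell$. Hence
$$\sum_{\nu\sim\nu'}J(P_\nu f,P_{\nu'}g)\lesssim\lambda^{-3/2}\theta^{-1/2}\ell\,|f|_2|g|_2 .$$
The same sum is also $\lesssim\Lambda^C|f|_4|g|_4$, because $J(f,g)\lesssim\lambda^{-3/2}\|f\|_4\|g\|_4$. Take the geometric mean of these bounds with weights $1-\eta$ and $\eta$, and apply (12). This gives
$$\sum_{\nu\sim\nu'}J(P_\nu v_j,P_{\nu'}v_k)\lesssim\Lambda^{C\eta}\lambda^{-3/2}\theta^{-1/2}\ell .$$
Together with (22), this proves (20), and hence (17).

**Step 6: conclusion.** If $N<64N_0$, the lemma follows from (15) and (17).

Otherwise, let $\Pi$ be a smooth even time-frequency cutoff at scale $N$, equal to $1$ on $N\le|\tau|\le5N$ and supported in $N/2\le|\tau|\le6N$. Since $\|(1-\Pi)\phi\|_*\lesssim\|\phi\|_{V_\pm}$, estimates (15) and (17) handle $(1-\Pi)F$.

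For $g$ of frequency $N_0$, (11) gives $\|\Pi g\|_*\lesssim NN_0^{-1/2}\|g\|_2$. By (17) and case 2 of Lemma 6, respectively,
$$\|\Pi F\|_2\preceq NN_0^{-1/2}\mathsf A,\qquad\|\Pi F\|_{L^\infty_tL^2_x}\preceq N^2\ell^{3/2}\lesssim N\mathsf A .$$
Define $v$ by $\hat v=\widehat{\Pi F}/(\tau^2-|\xi|^2)$. The multiplier taking $\Pi F$ to $\partial v$ has time kernel $O((1+N|t|)^{-2})$, uniformly for $|\xi|\le N/32$. Thus
$$\|\partial v\|_{L^r_tL^2_x}\lesssim N^{-1}\|\Pi F\|_{L^r_tL^2_x},\qquad r=2,\infty .$$
Also $v=v^f$, and $\partial v(t)\to0$ because $\partial v\in H^1_tL^2_x$. It follows that $\|v\|_{X_{N_0}}\preceq N_0^{-1}\mathsf A$. Finally, $\Box^{-1}\Pi F$ equals $v$ minus the free wave with data $v[0]$, so it obeys the same bound. ∎

### 4.3. Proof of Proposition 5

Put $\kappa_1=s+\alpha-\frac12>0$ and $\kappa_0=\sigma+\alpha-\frac12\in(0,1-\alpha)$. The increasing function $\mu(r)=m_s(r)r^{\alpha-1/2}$ equals $r^{\kappa_1}$ for $r\ge1$ and $r^{\kappa_0}$ for $r\le1$. After inserting the weights and the factors $D^{-\alpha}$, Lemma 8 assigns to each dyadic triple the constant
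$$\Gamma=\max(1,N_0)^\gamma\,N_0^{-\alpha}\,\ell\,\frac{\mu(N_0)}{\mu(N_1)\mu(N_2)} .$$
Up to constants, $\Gamma$ is bounded as follows.

| | $M\ge1$ | $M\le1\le N$ | $N\le1$ |
|---|---|---|---|
| $N_0>M$ | $N^{\gamma-\alpha}$ | $N^{\gamma-\alpha}M^{1-\kappa_0}$ | $M^{1-\alpha-\kappa_0}$ |
| $N_0=M$ | $N^{-\kappa_1}$ | $N^{-\kappa_1}M^{1-\alpha}$ | $M^{1-\alpha-\kappa_0}$ |

Thus $\Gamma\lesssim\Lambda^{-\delta_0}$, where $\delta_0=\min(\alpha-\gamma,\kappa_1,1-\alpha-\kappa_0)>0$.

Choose $\eta$ so small that $\sum_{N_0,N_1,N_2}\Lambda^{C\eta}\Gamma<\infty$, and combine the dyadic seminorms as in (16). The resulting type 2 seminorm satisfies the bilinear estimate. It also satisfies $\|a\|_Z\lesssim\|a\|_{X^s}$ whenever $\operatorname{spec}a$ lies in a unit cube. Sharp projections onto cubes are contractions on $X^s$, so decomposing into $O(r^3)$ unit cubes gives (3). ∎

## 5. Proof of Theorem 1

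Choose $s'\in(\frac12-\alpha,s)$ and $\gamma'\in(\gamma,\alpha)$ with $s'+\gamma'=s+\gamma$. Let $X=X^{s'}$, and let $Z$ be given by Proposition 5 for $(s',\gamma')$.

**The solution class.** Let $\mathcal B$ be the closure in $X$ of
$$\mathcal B_c=\big\{a\in X_c:\ \|B(a,b)\|_{X^{s+\gamma}}\le\tfrac14\|b\|_X\ \text{ for all }b\in X_c\big\}.$$
Since $B(a,a)-B(b,b)=B(a+b,a-b)$, the map $a\mapsto B(a,a)$ extends uniquely to a map $\mathbf B$ on $\mathcal B$ with
$$\|\mathbf B(u)-\mathbf B(v)\|_{X^{s+\gamma}}\le\tfrac12\|u-v\|_X.\tag{23}$$
Thus the equation $u=z+\mathbf B(u)$ has at most one solution in $\mathcal B$. Solutions $u,v\in\mathcal B$ with free parts $z,z'$ satisfy $\|u-v\|_X\le2\|z-z'\|_X$.

Let $S_n$ be spatial convolution with a nonnegative approximate identity of compact Fourier support. The set $\mathcal B_c$ is convex and translation invariant, and by Proposition 5 it is closed in $X_c$. Hence $S_nu\in\mathcal B_c$ for $u\in\mathcal B$. Since $S_nu\to u$ in $X$, we get $B(S_nu,S_nu)\to\mathbf B(u)$. Applying $\Box$ shows that a solution in $\mathcal B$ satisfies (1) in the sense stated in the theorem.

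**Smooth solutions.** Let $z_{k,\iota}$ be the free wave generated by the $(k,\iota)$ piece of $\mathbf f$, and let $\delta=(s-s')/2$. Then $\sum[k]^{4\delta}\|z_{k,\iota}\|_X^2\lesssim\varepsilon^2$. By Theorem 3, (4) holds with probability at least $1-e^{-c/\varepsilon^2}$. By almost orthogonality, also $z_{\le R}\to z$ in $X^s$ almost surely. We work on the intersection of these events.

From (2), (4) and induction on partial sums,
$$\sum_n2^n\|A_n(z_{\le R})\|_X\le4\|z_{\le R}\|_X .$$
For $|\lambda|\le2$, define $u_R^\lambda=\sum_n\lambda^nA_n(z_{\le R})$. By (4) its partial sums lie in $\mathcal B_c$. Absolute convergence gives
$$u^\lambda_R=\lambda z_{\le R}+\mathbf B(u_R^\lambda).$$

The spectrum of $A_n(z_{\le R})$ lies in $|\xi|\le CnR$. So for $|\lambda|<2$ the series converges with any number of spatial derivatives, and $u^\lambda_R$ is a smooth solution of (1). Smooth solutions with $\partial D^{-\alpha}u\in C_t(L^3\cap L^\infty)$ are unique, by the energy inequality and the Sobolev bound $D^{-\alpha}:L^2\to L^{6/(3-2\alpha)}$.

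**Passage to the limit.** By (23), $u_R^\lambda$ converges in $X$, uniformly in $\lambda$, to a solution $u^\lambda\in\mathcal B$ of $u^\lambda=\lambda z+\mathbf B(u^\lambda)$. Again by (23),
$$u_R^\lambda-\lambda z_{\le R}\to u^\lambda-\lambda z\qquad\text{in }X^{s+\gamma},$$
uniformly in $\lambda$. This proves part 1. Part 2 follows because elements of $X^{s+\gamma}$ scatter. Part 3 follows because a uniform limit of holomorphic functions is holomorphic. ∎

## 6. Proof of Theorem 2

The obstruction is a high×high→low interaction of opposite waves, as for one-dimensional wave maps in [BLS].

Choose $r$ with $\max(0,s+\alpha)<r<\frac12$, and put $N_n=2^{2^n}$. Let $\varphi\ne0$ be a real Schwartz function whose spectrum lies in a small ball about $0$ on which $\psi=1$. Set
$$f_0=D^\alpha\sum_{n\ge2}2N_n^{-r}\cos(N_nx_1)\varphi(x),\qquad f_1=0,\qquad R_n=N_n+3,\qquad t_n=\frac\pi{4N_n}.$$
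Then $\mathbf f\in\mathcal H^s$. Write $N=N_n$ and $g_\pm=g_{\pm Ne_1,0}$. By the Borel–Cantelli lemma, almost surely $n^{-2}\le|g_\pm|\le n$ for all large $n$. Constants below may depend on $\omega$ and $\varepsilon$.

Let $\|f\|_E=\|\hat f\|_1+\|\hat f\|_2$. Since $\|\widehat{fg}\|_\infty\lesssim\|f\|_2\|g\|_2$ and $\alpha<\frac32$,
$$\|fg\|_E+\|D^{-\alpha}(fg)\|_E\lesssim\|f\|_E\|g\|_E .$$
The function $w=D^{-\alpha}u_n$ must solve
$$\partial w=\partial w_{\rm lin}+\partial\Box^{-1}D^{-\alpha}\mathfrak q(w,w),$$
where $w_{\rm lin}$ is its free part and $\|\partial w_{\rm lin}(t)\|_E\lesssim A:=n^2N^{1-r}$. The operator $\partial\Box^{-1}$ has norm $O(t_n)$ on $C([0,t_n];E)$, and $t_nA\to0$. Thus, for large $n$, the Picard series converges geometrically on $[0,t_n]$ to a smooth solution, and
$$\|\partial(w-w_{\rm lin})(t)\|_E\lesssim t_nA^2\lesssim n^4N^{1-2r}.$$

The blocks with index less than $n$ contribute $O(n^2N^{(1-r)/2})$ to $\partial w_{\rm lin}$. On the spectrum of the last block, $|\xi|=N+O(1)$. Therefore, for some $c>0$ and uniformly on $[0,t_n]$,
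$$\partial w=\varepsilon N^{-r}\varphi\,\partial h+O_E(N^{1-r-2c}),\qquad h=\cos(Nt)\big(g_+e^{iNx_1}+g_-e^{-iNx_1}\big).$$
A direct computation shows that $\mathfrak q(h,h)$ equals $2g_+g_-N^2\cos(2Nt)$ plus multiples of $e^{\pm2iNx_1}$.

Let $P$ be the projection onto $|\xi|\le1$. It annihilates the free part of $u_n$, so
$$P\partial_tu_n(t_n)=-\int_0^{t_n}\cos((t_n-t)D)\,P\mathfrak q(w,w)\,dt=-\varepsilon^2N^{1-2r}\big(g_+g_-\varphi^2+O_{L^2}(N^{-c})\big).$$
Restrict this identity to a fixed annulus on which $\widehat{\varphi^2}$ is not identically zero. We obtain
$$\|u_n[t_n]\|_{\mathcal H^s}\gtrsim n^{-4}N_n^{1-2r}\to\infty .\qquad∎$$
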